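\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cP}{{\mathcal P}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A MAXIMUM PRINCIPLE PROOF OF THE\\[2pt] HIGHER ORDER ESTIMATES FOR THE\\[4pt] COUPLED FLOW OF LI-YUAN-ZHANG}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fei, Guo, and Phong proved that along the $\kappa$-LYZ flow with $\kappa\neq1$, uniform $C^0$ bounds for the metric $\omega$ and the form $\alpha$ imply uniform bounds for all their derivatives. We give a short, self-contained proof whose only analytic tool is the maximum principle. It applies to every $\kappa>0$, and so covers the original flow of Li, Yuan, and Zhang. The main observation is that $\sup|\na\alpha|$ grows at most linearly with the $C^1$ norm of the metric, which is enough to close Calabi's third order estimate.
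\end{abstract}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. This paper is about the regularity of the system
\begin{align}
\p_t\omega_t&=-Ric(\omega_t)+\lambda\omega_t+\alpha_t,\label{flow1}\\
\p_t\alpha_t&=-\kappa\,\bar\p\bar\p^\dagger_{\omega_t}\alpha_t,\label{flow2}
\end{align}
whose unknowns are a K\"ahler metric $\omega_t$ and a closed real $(1,1)$-form $\alpha_t$. The constants $\lambda\in\mathbb R$ and $\kappa>0$ are given. Li, Yuan, and Zhang \cite{LYZ} proposed the case $\kappa=1$, $\lambda=-1$ as a second order parabolic approach to K\"ahler metrics of constant scalar curvature. The general system, called the $\kappa$-LYZ flow, is due to Fei, Guo, and Phong \cite{FGP}.

\medskip
The main theorem of \cite{FGP} says that, when $\kappa\neq1$, all derivatives of $\omega_t$ and $\alpha_t$ are bounded uniformly in time as soon as the metrics are uniformly equivalent and the forms are uniformly bounded. For the K\"ahler-Ricci flow, the corresponding statement follows from Calabi's third order estimate \cite{Ca,Y,PSS}. For the coupled flow, Calabi's identity acquires a term containing $\na\alpha$, which the hypotheses do not control. In \cite{FGP} this term is integrated by parts. The proof there consists of a lower bound for the scalar curvature, a global Moser iteration for the connection, a local Moser iteration for $\p_t\omega$, and a bootstrap with the parabolic $L^p$ theory. The first and third of these steps use $\kappa\neq1$.

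\medskip
Our purpose is to show that the pointwise argument can be kept, provided that $\na\alpha$ is estimated first, in terms of the still unknown $C^1$ norm $M$ of the metric. Let $D$ be the connection of $\omega_0$. The pair $(Dg/M,\alpha)$ is bounded, and it satisfies a parabolic system whose principal part is diagonal. A linear gradient estimate on balls of radius comparable to $1/M$ then gives
\[
|D\alpha|\le CM .
\]
The new term in Calabi's identity is therefore $O(M^2)$, like the terms already present, and adding a large multiple of $\tr_{\omega_0}\omega$ absorbs it. The same linear estimate, applied repeatedly, gives all higher derivatives. We obtain the theorem of \cite{FGP} for every $\kappa>0$, and without the condition on cohomology classes assumed there (Theorem \ref{main}). The proof uses no potentials, no integral estimates, no Schauder or $L^p$ theory, and no modulus of continuity of the metric in time.

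\medskip
We now indicate the closest earlier work and the sources of our tools. On finite time intervals, Shi-type estimates were obtained in \cite{LYZ}, and Li and Yuan \cite{LY} bounded the full curvature in terms of $Ric$ and $\alpha$ for all $\kappa>0$. Shen and Smith \cite{SS} recently proved higher order estimates, also for all $\kappa>0$, for an elliptic analogue of the flow. Their argument is brief, but it invokes the De Giorgi-Nash-Moser theory, Y.~Wang's $C^{2,\alpha}$ estimate \cite{W}, and Schauder theory. A parabolic version based on the estimates of Chu \cite{Chu} should be possible, and would leave the main step to the Evans-Krylov theory. Here that step is proved directly. Our form of Calabi's identity is that of Phong, Sesum, and Sturm \cite{PSS}, which is also the starting point in \cite{FGP}. Its combination with $\tr_{\omega_0}\omega$ is classical \cite{Y,SW}. The linear gradient estimate is of a known type, and we prove it by the doubling of variables of Ishii and Lions \cite{IL}; see Porretta and Priola \cite{PP} for much more general results. Working at the scale set by the quantity to be estimated is familiar from blow-up arguments such as \cite{CW}. Our contribution is the linear bound for $D\alpha$ (Lemma \ref{alpha}) and the resulting reduction of the whole theorem to the maximum principle.

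\section{Derivative Estimates for the Metric and the Form}

Solutions are assumed smooth on $X\times[0,T)$, where $0<T\le\infty$. We write $\omega_t=ig_{\bar mj}dz^j\wedge d\bar z^m$, denote by $\hat g$ the metric of $\omega_0$, and set $h=\hat g^{-1}g$. The connections of $g$ and $\hat g$ are $\na$ and $D$. Without indices, these symbols include derivatives of both types.

\begin{theorem}\label{main}
Let $\kappa>0$ and $\lambda\in\mathbb R$. Suppose that $(\omega_t,\alpha_t)$ solves (\ref{flow1}), (\ref{flow2}) on $[0,T)$, and that for some $K>1$ and all $t\in[0,T)$,
\begin{equation}\label{hyp}
K^{-1}\omega_0\le\omega_t\le K\omega_0,\qquad -K\omega_t\le\alpha_t\le K\omega_t .
\end{equation}
Then for each integer $k\ge0$ we have
\[
|\na^kh|+|\na^k\alpha|\le C_k\qquad\text{on }X\times[0,T),
\]
where $C_k$ depends only on $k,n,K,\kappa,\lambda,\omega_0,\alpha_0$. The same holds with $D$ in place of $\na$.
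\end{theorem}

Fix $T'\in(0,T)$, and let $\|\cdot\|$ be the supremum norm on $X\times[0,T']$. All such norms are finite, and the task is to bound them independently of $T'$. Unless stated otherwise, constants $C$ depend only on $n,K,\kappa,\lambda,\omega_0,\alpha_0$. Norms are taken with respect to $\hat g$, except for those marked $|\cdot|_g$. The two are equivalent by (\ref{hyp}).

\subsection{The evolution equations}

The letter $E$ stands for any tensor which is a polynomial in $g$ and $g^{-1}$, with smooth time-independent coefficients determined by $\omega_0,\kappa,\lambda$. An expression $u_1*\cdots*u_l$ is a sum of contractions of $u_1\otimes\cdots\otimes u_l$ with such tensors. Thus $|E|\le C$ and $DE=E+E*Dg$.

Let $L=g^{p\bar q}D_pD_{\bar q}$ and $\Delta=g^{p\bar q}\na_p\na_{\bar q}$. These operators agree on functions. Commuting derivatives produces only the curvature of $\hat g$, so for any tensor $u$,
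\begin{equation}\label{comm}
DLu-LDu=Dg*D^2u+E*Du+E*u .
\end{equation}

\begin{lemma}\label{eqs}
Along the flow,
\begin{align}
(\p_t-L)g_{\bar mj}&=-g^{p\bar s}g^{r\bar q}D_jg_{\bar sr}D_{\bar m}g_{\bar qp}+\alpha_{\bar mj}+E,\label{eqg}\\
(\p_t-L)Dg&=Dg*D^2g+D\alpha+Dg*Dg*Dg+Dg*Dg+E*Dg+E,\label{eqDg}\\
(\p_t-\kappa L)\alpha&=\alpha*D^2g+Dg*D\alpha+\alpha*Dg*Dg+E*\alpha .\label{eqa}
\end{align}
\end{lemma}

\begin{pf}
A closed $(1,1)$-form $\gamma$ satisfies $D_{\bar m}\gamma_{\bar qp}=D_{\bar q}\gamma_{\bar mp}$ and $D_j\gamma_{\bar mp}=D_p\gamma_{\bar mj}$. Using each identity once and commuting derivatives twice, we get
\begin{equation}\label{closed}
g^{p\bar q}D_jD_{\bar m}\gamma_{\bar qp}=L\gamma_{\bar mj}+E*\gamma .
\end{equation}
The Ricci curvatures of $g$ and $\hat g$ are related by
\[
\hat R_{\bar mj}-R_{\bar mj}=\p_j\p_{\bar m}\log\det h=D_j\big(g^{p\bar q}D_{\bar m}g_{\bar qp}\big).
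\]
Expanding and applying (\ref{closed}) to $\omega$ gives (\ref{eqg}). Differentiating (\ref{eqg}) and using (\ref{comm}) gives (\ref{eqDg}). Finally, since $\alpha$ is closed, the K\"ahler identities give $-\bar\p\bar\p^\dagger\alpha=i\p\bar\p\,\tr_\omega\alpha$. Hence
\[
\p_t\alpha_{\bar mj}=\kappa\,D_jD_{\bar m}\big(g^{p\bar q}\alpha_{\bar qp}\big).
\]
Expanding and applying (\ref{closed}) to $\alpha$ gives (\ref{eqa}).
\end{pf}

\subsection{A linear gradient estimate}

The next lemma concerns a single equation in $\mathbb R^d$. We write $\p v$ for the spatial gradient of $v$ and $v_{ij}$ for its second derivatives.

\begin{lemma}\label{scalar}
Let $v$ be a smooth real function on $\bar B_{2r}(0)\times[0,T']$, and set $f=\p_tv-a^{ij}v_{ij}$. Suppose that the symmetric matrices $a=(a^{ij}(x,t))$ satisfy
\[
\Lambda^{-1}I\le a\le\Lambda I,\qquad |a(x,t)-a(y,t)|\le\delta\,\frac{|x-y|}{r},\qquad \delta=\frac1{4d\Lambda},
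\]
where matrices are measured in the operator norm. Then for all $t\in[0,T']$,
\[
|\p v(0,t)|\le C(d,\Lambda)\Big(\sup|\p v(\cdot,0)|+\frac1r\sup|v|+r\sup|f|\Big).
\]
\end{lemma}

\begin{pf}
Replacing $v$ by a constant multiple of $v(rx,r^2t)$, we may assume that $r=1$ and that the three suprema are at most $1$. Let $A=\Lambda(2+4d\Lambda)\ge2$ and $\psi(s)=2s-s^2$. On the set where $|y|\le1$ and $|x-y|\le1$, consider
\[
Z(x,y,t)=v(x,t)-v(y,t)-A\psi(|x-y|)-2|y|^2 .
\]
It suffices to show that $Z\le0$, since setting $y=0$ then gives $|\p v(0,t)|\le2A$.

We have $\psi(s)\ge s$ on $[0,1]$. Hence $Z\le0$ if $t=0$, if $x=y$, if $|x-y|=1$, or if $|y|=1$. A positive maximum of $Z$ would thus occur at a point with $t>0$, $|y|<1$, and $0<s<1$, where $s=|x-y|$. Let $P$ and $Q$ be the Hessians of $v(\cdot,t)$ at $x$ and at $y$, and let $e=(x-y)/s$. The Hessian $\Psi$ of $z\mapsto\psi(|z|)$ at $x-y$ has eigenvalue $-2$ along $e$, and eigenvalue $\psi'(s)/s\le2/s$ on $e^\perp$. The second derivative test reads
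\[
P(\xi,\xi)-Q(\eta,\eta)\le A\,\Psi(\xi-\eta,\xi-\eta)+4|\eta|^2\qquad\text{for all }\xi,\eta\in\mathbb R^d .
\]
Put $W=4I-P+Q$. The choices $\eta=0$, $\xi=0$, $\xi=\eta$, and $\xi=-\eta=e$ give, in this order,
\[
P\le\frac{2A}{s}I,\qquad -Q\le\Big(\frac{2A}{s}+4\Big)I\le\frac{4A}{s}I,\qquad W\ge0,\qquad W(e,e)\ge8A .
\]
In particular $\tr\,W\ge8A$. The matrix $b=a(y,t)-\delta sI$ satisfies $(2\Lambda)^{-1}I\le b\le\Lambda I$ and $0\le a(x,t)-b\le2\delta sI$. At the maximum point we therefore have
\begin{align*}
0\le\p_tZ&\le2+\tr\big(a(x,t)P\big)-\tr\big(a(y,t)Q\big)\\
&=2+4\,\tr\,b-\tr(bW)+\tr\big((a(x,t)-b)P\big)-\delta s\,\tr\,Q\\
&\le2+4d\Lambda-\frac{4A}{\Lambda}+4d\delta A+4d\delta A\;=\;-\frac A\Lambda ,
\end{align*}
which is a contradiction.
\end{pf}

We shall apply this to pairs $U=(u_1,u_2)$ of smooth tensor fields on $X\times[0,T']$. For such a pair, set
\[
DU=(Du_1,Du_2),\qquad \cP U=\big((\p_t-L)u_1,\ (\p_t-\kappa L)u_2\big).
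\]

\begin{lemma}\label{system}
Suppose that, for some constants $B,M\ge1$,
\[
|Dg|\le BM,\qquad |U|\le B,\qquad |\cP U|\le BM(|DU|+M)
\]
on $X\times[0,T']$, and that $|DU|\le BM$ at $t=0$. Then $\|DU\|\le CM$, where $C$ depends only on $B,n,K,\kappa,\omega_0$ and the types of $u_1,u_2$.
\end{lemma}

\begin{pf}
Constants in this proof have the dependence just stated. Let $N=\|DU\|$. By compactness, there is an $r_0>0$ such that every point of $X$ is the center of a closed holomorphic coordinate ball of radius $2r_0$, on which $\hat g$, $\hat g^{-1}$ and their first two derivatives are bounded uniformly.

In such a ball, $L$ acts on components as the real operator $g^{p\bar q}\p_p\p_{\bar q}$, up to an error $O(|DU|+|U|)$. Let $v$ be the real or imaginary part of a component of $U$. Define $a$ by $a^{ij}\p_i\p_j=c\,g^{p\bar q}\p_p\p_{\bar q}$, where $c=1$ for components of $u_1$ and $c=\kappa$ for those of $u_2$. Then $C^{-1}I\le a\le CI$, and
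\[
|\p a|\le CM,\qquad |v|\le C,\qquad|\p v(\cdot,0)|\le CM,\qquad|\p_tv-a^{ij}v_{ij}|\le CM(N+M).
\]
So Lemma \ref{scalar} applies with $r=\varepsilon/M$, for all $\varepsilon$ below a threshold $\varepsilon_0\in(0,1)$ which is independent of $M$. It gives
\[
|\p v(0,t)|\le C\Big(M+\frac M\varepsilon+\varepsilon(N+M)\Big),
\]
with $C$ independent of $\varepsilon$. Since the component, the center and the time are arbitrary, we obtain $N\le C\varepsilon N+CM/\varepsilon$. Now fix $\varepsilon$ so that $C\varepsilon\le1/2$.
\end{pf}

\subsection{The first derivatives of the metric}

Let $S$ be the difference of the two connections, and let $M\ge1$ measure its size:
\[
S^p_{jq}=\Gamma^p_{jq}-\hat\Gamma^p_{jq}=g^{p\bar s}D_jg_{\bar sq},\qquad M^2=1+\max_{X\times[0,T']}|S|_g^2 .
\]
By (\ref{hyp}), $|Dg|\le CM$ and $|\alpha|\le C$. We first estimate $D\alpha$ in terms of $M$.

\begin{lemma}\label{alpha}
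We have $\|D\alpha\|\le CM$.
\end{lemma}

\begin{pf}
Take $U=(M^{-1}Dg,\alpha)$. Then $|U|\le C$, and $DU=(0,D\alpha_0)$ at $t=0$. By (\ref{eqDg}) and (\ref{eqa}),
\[
|\cP U|\le C\big(|D^2g|+M|D\alpha|+M^2\big)\le CM(|DU|+M).
\]
Lemma \ref{system} gives $\|DU\|\le CM$.
\end{pf}

With this bound, Calabi's argument goes through as it does for the K\"ahler-Ricci flow.

\begin{lemma}\label{calabi}
We have $M\le C$.
\end{lemma}

\begin{pf}
We recall the computation of \cite{PSS}. The variation of the connection and the definition of curvature give
\[
\p_tS^p_{jq}=\na_j\big(\alpha^p{}_q-R^p{}_q\big),\qquad
\na_{\bar m}S^p_{jq}=\hat R_{\bar mj}{}^p{}_q-R_{\bar mj}{}^p{}_q .
\]
By the Bianchi identity, $g^{l\bar m}\na_lR_{\bar mj}{}^p{}_q=\na_jR^p{}_q$. Therefore
\[
(\p_t-\Delta)S^p_{jq}=\na_j\alpha^p{}_q-g^{l\bar m}\na_l\hat R_{\bar mj}{}^p{}_q .
\]
Since $\na u=Du+S*u$ for any tensor $u$ (with $S$ or its conjugate), Lemma \ref{alpha} shows that $|(\p_t-\Delta)S|_g\le CM$.

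For a real $(1,1)$-form $\gamma$, let $\gamma[S]$ be the derivative of $|S|^2_{g+s\gamma}$ at $s=0$, with $S$ held fixed. The commutation formula
\[
g^{l\bar m}\na_{\bar m}\na_lS^p_{jq}=\Delta S^p_{jq}-R^p{}_rS^r_{jq}+R^r{}_jS^p_{rq}+R^r{}_qS^p_{jr}
\]
and the flow (\ref{flow1}) give, respectively,
\begin{align*}
\Delta|S|_g^2&=2\,{\rm Re}\langle\Delta S,S\rangle_g+|\na S|_g^2-Ric[S],\\
\p_t|S|_g^2&=2\,{\rm Re}\langle\p_tS,S\rangle_g+(\lambda\omega+\alpha)[S]-Ric[S].
\end{align*}
The Ricci terms cancel in the difference, and $|(\lambda\omega+\alpha)[S]|\le CM^2$. Hence, for a constant $C_1>0$,
\begin{equation}\label{S2}
(\p_t-\Delta)|S|_g^2\le C_1M^2 .
\end{equation}
Next, contract (\ref{eqg}) with $\hat g^{j\bar m}$. Since $\hat g^{-1}\ge K^{-1}g^{-1}$, we find, for a constant $C_2>0$,
\begin{equation}\label{trace}
(\p_t-\Delta)\,\tr_{\omega_0}\omega\le-K^{-1}|S|_g^2+C_2 .
\end{equation}

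Consider a maximum point of $G=|S|_g^2+2KC_1\tr_{\omega_0}\omega$ on $X\times[0,T']$. We claim that at this point
\[
|S|_g^2\le\tfrac12M^2+KC_2 .
\]
If $t=0$, this holds because $S=0$. If $t>0$, it follows from (\ref{S2}) and (\ref{trace}), which give
\[
0\le(\p_t-\Delta)G\le C_1M^2-2C_1|S|_g^2+2KC_1C_2 .
\]
Since $0<\tr_{\omega_0}\omega\le nK$, we conclude that
\[
M^2-1\le\max G\le\tfrac12M^2+KC_2+2nK^2C_1 .
\]
This bounds $M$.
\end{pf}

\subsection{Derivatives of all orders}

\begin{pf}[Proof of Theorem \ref{main}]
Set $U_k=(D^{k+1}g,D^k\alpha)$, so that $DU_k=U_{k+1}$. We claim that for each $k\ge0$,
\begin{equation}\label{affine}
\cP U_k=\mathcal A_k(DU_k)+\mathcal B_k ,
\end{equation}
where the linear map $\mathcal A_k$ and the pair of tensors $\mathcal B_k$ are polynomials in $g,g^{-1},U_0,\dots,U_k$, with smooth time-independent coefficients determined by $\omega_0,\kappa,\lambda$.

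For $k=0$, this is (\ref{eqDg}) and (\ref{eqa}). If it holds for $k$, then applying $D$ and using (\ref{comm}) gives
\[
\cP U_{k+1}=\mathcal A_k(DU_{k+1})+Dg*DU_{k+1}+(D\mathcal A_k)(U_{k+1})+D\mathcal B_k+E*U_{k+1}+E*U_k .
\]
The first two terms are linear in $DU_{k+1}$, and the others involve only $g,g^{-1},U_0,\dots,U_{k+1}$. This proves (\ref{affine}).

By (\ref{hyp}) and Lemma \ref{calabi}, $U_0$ is bounded independently of $T'$. Suppose that the same is true of $U_0,\dots,U_k$. Then (\ref{affine}) gives $|\cP U_k|\le B(|DU_k|+1)$, with $B$ depending only on $k$ and the data. At $t=0$ we have $DU_k=(0,D^{k+1}\alpha_0)$. After enlarging $B$, we may apply Lemma \ref{system} with $M=1$, and it bounds $U_{k+1}$. By induction, every $D^kg$ and $D^k\alpha$ is bounded independently of $T'$, and hence on all of $X\times[0,T)$.

Finally, $h=\hat g^{-1}g$ and $\na u=Du+Dg*u$. So $D^kh$, $\na^kh$ and $\na^k\alpha$ are polynomials in $g$, $g^{-1}$ and the tensors $D^jg$, $D^j\alpha$ with $j\le k$, and they are bounded as well.
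\end{pf}

The value of $\kappa$ plays no role because Lemma \ref{scalar} is applied to one component at a time. The operators $\p_t-L$ and $\p_t-\kappa L$ never have to act on the same test function.

Theorem \ref{main} also recovers the curvature bound of \cite[Theorem 1.3]{LY}. If $T<\infty$ and $|Ric|_g+|\alpha|_g$ is bounded, then $|\p_tg|_g$ is bounded by (\ref{flow1}). Integration in time gives (\ref{hyp}), so the full curvature tensor and all its derivatives are bounded on $[0,T)$.

\end{document}
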